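# Thermal conductivity in modified oxide glasses is limited by the accumulated modal phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have linked heat conduction in modified oxide glasses to whether neighboring atoms vibrate in or out of phase, but the link has remained a correlation. Here we derive its exact form for any harmonic structure with finite-range force constants. The relevant quantity is a stiffness-weighted phase summed over all modes below a given frequency. This accumulated phase is never negative. It replaces the product of density of states and squared group velocity in an exact kinetic formula for the quasi-harmonic Green–Kubo conductivity, and it gives upper and lower bounds with optimal dependence on the linewidth. For a network of regular SiO₄ tetrahedra, we show that a tetrahedron with $z$ bridging oxygens retains $(z-1)/3$ of the integrated phase of a fully connected one. The network part of the upper bound then scales with a composition factor that follows published sodium silicate conductivities to within 4%. Finally, we prove that frequencies, participation ratios, phase quotients and linewidths together cannot fix the conductivity, even to within a constant factor.

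## I. INTRODUCTION

In a crystal, the thermal conductivity ($\kappa$) is a sum over modes of heat capacity, squared group velocity and lifetime. Most vibrations in a glass have no group velocity, so this formula has long been used there with effective parameters [1]. The theory of Allen and Feldman [2] and the later Wigner [3] and quasi-harmonic Green–Kubo (QHGK) [4] theories replace it with a sum over pairs of modes. They are predictive, but do not show which property of the individual vibrations controls $\kappa$.

This question is especially relevant for modified oxides, where added alkali converts bridging oxygens (BOs) into non-bridging oxygens (NBOs). Rasmussen and Sørensen [5] found that the QHGK conductivity of sodium silicates falls from about 1.2 to 0.9 W m⁻¹ K⁻¹ between 20 and 35 mol% Na₂O. They observed that modal conductivity correlates with the phase quotient ($PQ$) of Bell and Hibbins-Butler [6], and attributed the decrease to a disordering of vibrational phases. Yet out-of-phase modes are also known to carry substantial heat in disordered solids [7]. Later studies have related $PQ$ to the boson peak [8], related $\kappa$ to bond-network entropy and an effective velocity [9], and obtained the exact sensitivity of $\kappa$ to individual masses and bonds [10]. To our knowledge, no equation connecting modal phases to $\kappa$ has been given.

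The closest exact results come from other settings. The $f$-sum rule ties the integrated electrical conductivity to the bond kinetic energy [11,12]. Thermal analogues exist for frequency-integrated responses, including those of lattices [13] and band insulators [14]. For mass-disordered harmonic lattices with added noise, $\kappa$ has an upper bound inversely proportional to the noise rate and a lower bound that vanishes linearly with it [15,16].

Here we adapt the $f$-sum argument, resolve it by mode frequency, and use it to rewrite the static QHGK conductivity in terms of modal phases. We then determine how depolymerization changes the phase factor, and what phase information cannot decide. The work is analytical, and all simulation data quoted are from Ref. [5].

## II. METHODS

### A. Glass model

We consider a periodically repeated cell of any size, with $N$ atoms, volume $V$ and number density $\rho=N/V$. The masses $M_i$ are arbitrary. The real $3\times3$ force-constant blocks $\Phi_{ij}=\Phi_{ji}^{T}$ have finite range and may derive from a many-body potential.

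A *bond* $b=(i,j)$ is any interacting pair of distinct atoms, counted once per cell. It has vector $\mathbf r_b=\mathbf r_j-\mathbf r_i$ and stiffness $K_b=-\Phi_{ij}$. The dynamical matrix is

$$
D_{ij}(\mathbf k)=\sum_{\text{images of }j}\frac{\Phi_{ij}}{\sqrt{M_iM_j}}\,e^{i\mathbf k\cdot(\mathbf r_j-\mathbf r_i)}, \tag{1}
$$

with orthonormal eigenvectors $\mathbf e(n)$ and eigenvalues $\lambda_n=\omega_n^2\le\omega_{\max}^2$. We assume mechanical stability, with $\omega_n>0$ for almost every $\mathbf k$.

Angular brackets denote the average over the Brillouin zone of the cell, that is, over boundary conditions [17]. The norm $\|\cdot\|$ is the Frobenius norm. No constant below depends explicitly on the cell size.

### B. Thermal conductivity

With $G^\alpha=\partial D/\partial k_\alpha$, we define the coupling of two modes as

$$
w_{nm}=\frac13\sum_\alpha\left|\mathbf e(n)^\dagger G^\alpha\,\mathbf e(m)\right|^2 . \tag{2}
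$$

The orientation-averaged QHGK conductivity [4] is

$$
\kappa=\frac1V\Big\langle\sum_{nm}c_{nm}\,\frac{w_{nm}}{4\omega_n\omega_m}\,\tau_{nm}\Big\rangle,\qquad
\tau_{nm}=\frac{\gamma_n+\gamma_m}{(\gamma_n+\gamma_m)^2+(\omega_n-\omega_m)^2}, \tag{3}
$$

where $\gamma_n>0$ are the linewidths. The generalized heat capacity is

$$
c_{nm}=\frac{\hbar\omega_n\omega_m}{T}\,\frac{n_B(\omega_n)-n_B(\omega_m)}{\omega_m-\omega_n}
=\frac{\omega_n\omega_m}{\omega_m-\omega_n}\int_{\omega_n}^{\omega_m}\frac{c(\omega)}{\omega^2}\,d\omega . \tag{4}
$$

Here $n_B$ is the Bose function, $c(\omega)=-(\hbar\omega^2/T)\,n_B'(\omega)$ is the heat capacity of one mode, and equal frequencies are understood as a limit. Since $c\le k_B$, the integral form gives $c_{nm}\le k_B$.

### C. Vibrational characteristics

The phase quotient is the nearest-neighbor sum $\sum\mathbf e_i\cdot\mathbf e_j$ divided by $\sum|\mathbf e_i\cdot\mathbf e_j|$ [6]. We keep its numerator and weight each bond by its stiffness and squared length. This defines the *weighted phase*

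$$
p_n=\frac13\sum_b r_b^2\,\frac{\mathrm{Re}\left[\mathbf e_i(n)^\dagger K_b\,\mathbf e_j(n)\,e^{i\mathbf k\cdot\mathbf r_b}\right]}{\sqrt{M_iM_j}}
=\frac16\sum_\alpha\mathbf e(n)^\dagger\frac{\partial^2D}{\partial k_\alpha^2}\,\mathbf e(n). \tag{5}
$$

For identical isotropic Si–O springs at $\mathbf k=0$, $p_n$ is a positive constant times the numerator of $PQ$. If identical isotropic Na–O springs are added, it is a positive combination of the numerators of the Si and Na atomic phase quotients of Ref. [5]. For general force fields, $p_n$ and $PQ$ need not have the same sign.

The *accumulated phase* is

$$
\Pi(\omega)=\frac1V\Big\langle\sum_{\omega_n\le\omega}p_n\Big\rangle . \tag{6}
$$

It involves only one mode at a time. In integrals over $\lambda$, it is evaluated at $\omega=\sqrt\lambda$.

## III. RESULTS AND DISCUSSION

### A. Vibrational features

We first show that $\Pi(\omega)$ measures the coupling of all mode pairs whose frequencies enclose $\omega$. For a function $h(\lambda)$, let $\bar h_{nm}$ be its mean over the interval between $\lambda_n$ and $\lambda_m$, or $h(\lambda_n)$ if they coincide. *For every nonnegative measurable $h$,*

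$$
\int_0^{\omega_{\max}^2}h\,\Pi\,d\lambda=\frac1{2V}\Big\langle\sum_{nm}w_{nm}\,\bar h_{nm}\Big\rangle . \tag{7}
$$

To prove this, let $f$ be a polynomial and $h=f'$. The product rule gives $\partial_\alpha D^q=\sum_{a=0}^{q-1}D^aG^\alpha D^{q-1-a}$. In the eigenbasis, $\partial_\alpha f(D)$ therefore has elements $G^\alpha_{nm}[f(\lambda_n)-f(\lambda_m)]/(\lambda_n-\lambda_m)=G^\alpha_{nm}\bar h_{nm}$. Hence

$$
\frac13\sum_\alpha\partial_\alpha\,\mathrm{tr}\left[f(D)G^\alpha\right]=2\sum_nf(\lambda_n)\,p_n+\sum_{nm}w_{nm}\bar h_{nm}. \tag{8}
$$

Adding a reciprocal lattice vector to $\mathbf k$ conjugates $D$ by a $\mathbf k$-independent unitary matrix. The trace is thus periodic, and the left side averages to zero.

Taking $f=1$ gives $\langle\sum_np_n\rangle=0$. For general $f$, we write $f(\lambda_n)=f(\omega_{\max}^2)-\int_{\lambda_n}^{\omega_{\max}^2}h\,d\lambda$ and obtain

$$
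\frac1V\Big\langle\sum_nf(\lambda_n)\,p_n\Big\rangle=-\int h\,\Pi\,d\lambda .
$$

This proves Eq. (7) for polynomials. Both sides integrate $h$ against finite measures on a compact interval. Such measures are determined by their moments, so they are equal, which completes the proof.

Because $w_{nm}\ge0$ and $\Pi$ is right-continuous, it follows that

$$
\Pi(\omega)\ge0\quad\text{for all }\omega,\qquad \Pi(\omega_{\max})=0 . \tag{9}
$$

Thus the weighted phase below any frequency is in-phase or zero on balance, and is exactly cancelled by the modes above. The coupling across $\omega$ peaks where the weighted phase *changes sign*. A phase near zero therefore does not in itself imply poor heat transfer. This fits the observation in Ref. [5] that modal diffusivity is roughly constant over a range in which $PQ$ passes from positive to negative.

Next, we take $h=1$. The sum $\sum_{nm}w_{nm}$ equals $\frac13\sum_\alpha\mathrm{tr}(G^\alpha)^2$, and the zone average removes cross terms between different images. The area under the accumulated phase is then

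$$
A\equiv\int\Pi\,d\lambda=\frac1{3V}\sum_b r_b^2\,\beta_b,\qquad \beta_b=\frac{\|K_b\|^2}{M_iM_j}. \tag{10}
$$

We call $A$ the *phase budget*. Each bond contributes a fixed amount, regardless of its surroundings. Disorder can redistribute this budget over frequency, but cannot lower it while bond lengths, stiffnesses, masses and bond density stay fixed.

### B. Heat transfer

Our main result is that *the QHGK conductivity has the exact kinetic form*

$$
\boxed{\;\kappa=\int_0^{\omega_{\max}}c(\omega)\,\frac{\Pi(\omega)}{\omega}\,\bar\tau(\omega)\,d\omega\;} \tag{11}
$$

*where $\bar\tau(\omega)$ is an average of*

$$
\theta_{nm}(\omega)=\frac{\omega_n+\omega_m}{2\omega}\,\tau_{nm} \tag{12}
$$

*over the pairs enclosing $\omega$. The weights of this average are nonnegative, sum to one, and contain neither temperature nor linewidths.*

To construct the weights, give each pair $(n,m)$ at each $\mathbf k$ the weight $w_{nm}/2V$, spread uniformly in $\lambda$ between $\lambda_n$ and $\lambda_m$. By Eq. (7), the total weight in $d\lambda$ is exactly $\Pi\,d\lambda$. We define $\bar\tau$ as the mean of $\theta_{nm}$ under these weights at fixed $\lambda$.

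Changing variable from $\omega$ to $\lambda$ in Eq. (4) gives

$$
\frac{c_{nm}\tau_{nm}}{4\omega_n\omega_m}=\frac1{\lambda_m-\lambda_n}\int_{\lambda_n}^{\lambda_m}\frac{c(\omega)\,\theta_{nm}(\omega)}{4\omega^2}\,d\lambda .
$$

Inserting this into Eq. (3) yields $\kappa=\int c\,\Pi\,\bar\tau\,d\lambda/(2\omega^2)$, which is Eq. (11). We used only $\tau_{nm}\ge0$, so the formula also holds for other line shapes, such as the broadened delta function of Allen–Feldman theory.

Since $\bar\tau$ is a normalized average, it can be bounded without knowing any $w_{nm}$. Take $\omega_n\le\omega\le\omega_m$, and set $\delta=\omega_m-\omega_n$ and $\Gamma=\gamma_n+\gamma_m$. Then $\omega\le\omega_n+\omega_m\le2\omega+\delta$ and $\tau_{nm}\delta\le\frac12$, so

$$
\tfrac12\tau_{nm}\le\theta_{nm}(\omega)\le\tau_{nm}+\frac1{4\omega}. \tag{13}
$$

Suppose that $\gamma_n\ge\gamma(\omega_n)$ for a function $\gamma(\omega)$ with $|\gamma'|\le\sigma$, positive for $\omega>0$. Then $\Gamma+\sigma\delta\ge2\gamma(\omega)$. Setting $\tan\psi=\delta/\Gamma$, we find

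$$
2\gamma(\omega)\,\tau_{nm}\le(\Gamma+\sigma\delta)\,\tau_{nm}=\cos\psi\,(\cos\psi+\sigma\sin\psi)\le\tfrac12\left(1+\sqrt{1+\sigma^2}\right).
$$

This gives a ceiling set by phases and linewidths alone,

$$
\kappa\le\kappa^*\equiv\int c\,\frac{\Pi}{\omega}\,\tau^*\,d\omega,\qquad
\tau^*(\omega)=\frac{1+\sqrt{1+\sigma^2}}{4\gamma(\omega)}+\frac1{4\omega}. \tag{14}
$$

For a common linewidth $\gamma$, we also have $\tau_{nm}\ge2\gamma/(4\gamma^2+\omega_{\max}^2)$, and therefore

$$
\frac{\gamma}{4\gamma^2+\omega_{\max}^2}\int c\,\frac\Pi\omega\,d\omega\;\le\;\kappa\;\le\;\int c\,\frac\Pi\omega\left(\frac1{2\gamma}+\frac1{4\omega}\right)d\omega . \tag{15}
$$

The coefficient $1/2\gamma$ cannot be lowered. In a Bravais lattice with isotropic springs, $D(\mathbf k)$ is a multiple of the identity. Only equal frequencies are then coupled, so $\bar\tau=1/2\gamma$ and $\kappa/\kappa^*\to1$ as $\gamma\to0$. We show in Sec. III D that the linear dependence of the lower bound on $\gamma$ is also optimal.

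In the same lattice, Eq. (7) gives $\Pi/\omega=g(\omega)v^2/3$, where $g$ is the density of states per volume and $v^2$ the mean squared group velocity. Equation (11) thus extends the phonon-gas formula to glasses, with the accumulated phase supplying the missing velocity.

These results give the mechanism proposed in Ref. [5] a precise form. If the weighted phases shrink toward zero by a common factor, at fixed spectrum and linewidths, both bounds fall by that factor. Moreover, $c/\omega^2$ decreases with frequency, so the budget controls the phase factor from both sides. For any $\omega_0>0$,

$$
\int_0^{\omega_{\max}}c\,\frac\Pi\omega\,d\omega\ge\frac{c(\omega_{\max})}{2\omega_{\max}^2}A,\qquad
\int_{\omega_0}^{\omega_{\max}}c\,\frac\Pi\omega\,d\omega\le\frac{c(\omega_0)}{2\omega_0^2}A . \tag{16}
$$

### C. Effect of network modifiers

Equation (10) counts a Si–NBO bond in full, although it is a dead end of the network. To remove such contributions, we use the freedom to choose where the energy of an atom is located. This is a form of the gauge invariance of heat transport [10,18], for which we need an explicit error bound.

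Replace the positions by $\mathbf r_i+\boldsymbol\phi_i$, where $\boldsymbol\phi$ is cell-periodic and $|\boldsymbol\phi_i|\le\phi_{\max}$. Keep all force constants and linewidths unchanged, and mark the resulting quantities by $\phi$. *For linewidths up to $\gamma_{\max}$,*

$$
\left|\sqrt\kappa-\sqrt{\kappa_\phi}\right|\le\sqrt R,\qquad R=2k_B\,\rho\,\gamma_{\max}\,\phi_{\max}^2\,\frac{\omega_{\max}}{\omega_h}. \tag{17}
$$

Here $1/\omega_h=\langle\sum_n1/\omega_n\rangle/3N$, which is finite for a three-dimensional solid with a Debye spectrum at low frequency.

To see this, note that the shift turns $D$ into $e^{-i\mathbf k\cdot\boldsymbol\phi}De^{i\mathbf k\cdot\boldsymbol\phi}$. It therefore adds $i(\lambda_n-\lambda_m)\phi^\alpha_{nm}$ to $G^\alpha_{nm}$. By Eq. (3), $\sqrt\kappa$ is a weighted Euclidean norm of these elements, so it suffices to show that the squared norm of the added term is at most $R$. This follows from

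$$
c_{nm}\le k_B,\qquad \tau_{nm}\delta^2\le2\gamma_{\max},\qquad
\frac{(\omega_n+\omega_m)^2}{4\omega_n\omega_m}\le\frac{\omega_{\max}}2\Big(\frac1{\omega_n}+\frac1{\omega_m}\Big),
$$

together with $\sum_{\alpha,m}|\phi^\alpha_{nm}|^2\le\phi_{\max}^2$.

Sections III A and III B assumed no relation between positions and force constants, so they apply to the shifted structure. Only the lengths $r_b$ in Eqs. (5) and (10) change, becoming $y_b=|\mathbf r_b+\boldsymbol\phi_j-\boldsymbol\phi_i|$. Thus, for every shift,

$$
\sqrt\kappa\le\sqrt{\kappa^*_\phi}+\sqrt R, \tag{18}
$$

and $R$ vanishes in the harmonic limit. Minimizing $\kappa^*_\phi$ is a resistor-network problem, like that used to bound the superfluid stiffness of disordered systems [19]. For silicates, one explicit shift suffices.

Consider $x\mathrm{Na_2O}$–$(1-x)\mathrm{SiO_2}$, with $x$ a mole fraction. We idealize the network as regular corner-sharing tetrahedra of edge $d$. Every oxygen belongs to one or two tetrahedra, and every tetrahedron has $z\ge1$ BOs. Within tetrahedra, all Si–O bonds have the same $\beta_{\rm SiO}$ and all O–O edges the same $\beta_{\rm OO}$, as holds for any pair potential. Ring structure, Si–O–Si angles and sodium sites are arbitrary.

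We move the silicon and the NBOs of each tetrahedron to the centroid of its BOs, so that $\phi_{\max}\le d$. Let $S$ be the sum of squared distances from the BOs to this centroid. The sum of squared BO–BO distances equals both $zS$ and $z(z-1)d^2/2$. Hence $S=(z-1)d^2/2$.

After the shift, the Si–O bonds have $\sum y_b^2=S$. The O–O edges have $\sum y_b^2=zS+(4-z)S=4S$. *The budget of the tetrahedron is therefore*

$$
\sum_b y_b^2\beta_b=\frac{z-1}{3}\,B,\qquad B=\tfrac32d^2\left(\beta_{\rm SiO}+4\beta_{\rm OO}\right). \tag{19}
$$

The species $Q^4$, $Q^3$, $Q^2$ and $Q^1$ contribute in the ratio $3:2:1:0$.

A formula unit has three atoms, of which $1-x$ are Si and $2-3x$ are BOs. It thus has $\sum(z-1)=2(2-3x)-(1-x)=3-5x$. The budget of all tetrahedra is

$$
A_{\rm tet}=\frac{\rho B}{9}\Big(1-\frac{5x}{3}\Big). \tag{20}
$$

Per atom, this is exactly linear in modifier content and independent of the $Q^n$ distribution.

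Sodium bonds replace little of this loss. For a pair potential $U$, $\|K\|^2=U''^2+2(U'/r)^2$. The potential of Ref. [5] gives $r^2\beta\approx2.5$, $1.4$ and $0.04$ eV² Å⁻² u⁻² for Si–O, O–O and Na–O at 1.61, 2.63 and 2.38 Å, respectively. Each NBO then removes $B/3\approx6$ in these units. The six Na–O bonds of its sodium add only about 1, even if the shift lengthens each by $d$.

We can also bound the accumulated phase at each frequency. Let $\mathcal B$ be a class of bonds with shifted lengths at most $\ell$ and budget $A_{\mathcal B}$. Suppose each bond has at least $\epsilon$ ends ($\epsilon=1$ or $2$) in a set of atoms with number density $\rho_s$. Let $\nu_s(\omega)$ be the fraction of the partial density of states of these atoms at or below $\omega$. *The part of $\Pi_\phi$ due to these bonds obeys*

$$
|\Pi_{\mathcal B}(\omega)|\le\ell\sqrt{A_{\mathcal B}\,\rho_s\,\nu_s(1-\nu_s)/\epsilon}. \tag{21}
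$$

The argument parallels bounds on bond orders in Hückel theory [20,21]. Let $P$ be the real-space projector onto modes with $\omega_n\le\omega$. Equations (5) and (6) give

$$
\Pi_{\mathcal B}=\frac1{3V}\sum_{b\in\mathcal B}y_b^2\,\frac{\mathrm{tr}(K_bP_{ij}^T)}{\sqrt{M_iM_j}} .
$$

The Cauchy–Schwarz inequality yields $\Pi_{\mathcal B}^2\le A_{\mathcal B}\,\ell^2\sum_{b\in\mathcal B}\|P_{ij}\|^2/3V$. With $\nu_i=\frac13\mathrm{tr}P_{ii}$, the identity $P^2=P$ implies

$$
\sum_{j\ne i}\|P_{ij}\|^2=\mathrm{tr}P_{ii}-\mathrm{tr}P_{ii}^2\le3\nu_i(1-\nu_i).
$$

Summing over the chosen atoms counts each bond at least $\epsilon$ times. Concavity of $\nu(1-\nu)$ then gives Eq. (21).

For the tetrahedra, $\ell=d$, $\epsilon=2$ and $\rho_s=\rho(1-2x/3)$. Combining Eqs. (20) and (21),

$$
|\Pi_{\rm tet}(\omega)|\le d\sqrt{\frac{B\,\nu(1-\nu)}{18}}\;F(x),\qquad
F(x)=\rho\sqrt{\Big(1-\frac{5x}3\Big)\Big(1-\frac{2x}3\Big)}, \tag{22}
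$$

where $\nu$ refers to Si and O together. Equation (21) applies in the same way to bonds ending on sodium, and to all remaining pairs. Inserting the three terms into Eq. (18) bounds $\kappa$ using only structure, force constants, partial densities of states and linewidths.

The sodium term carries the factor $\sqrt{\nu_{\rm Na}(1-\nu_{\rm Na})}$, which fades above the sodium band. Sodium bonds can thus offset the network loss mainly inside that band. This is consistent with Ref. [5], where added Na₂O leaves the contribution of 0–8 THz nearly unchanged but reduces that of 8–24 THz.

**Table I.** The factor $F(x)$ and the QHGK conductivity, relative to 20 mol% Na₂O. Cell densities and conductivities are from Tables S2 and S5 of Ref. [5].

| Na₂O (mol%) | $\rho$ (nm⁻³) | $F/F_{20}$ | $\kappa$ (W m⁻¹ K⁻¹) | $\kappa/\kappa_{20}$ |
|---|---|---|---|---|
| 20 | 71.2 | 1 | 1.185 | 1 |
| 25 | 72.6 | 0.935 | 1.069 | 0.902 |
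| 30 | 73.4 | 0.858 | 0.986 | 0.832 |
| 33.3 | 74.1 | 0.805 | 0.986 | 0.832 |
| 35 | 74.2 | 0.775 | 0.915 | 0.772 |

Table I shows that $F$, which has no adjustable parameter, follows the relative conductivities to within 4%. This agreement is an observation on five compositions. What we have proved is the composition factor in the bound, not that $\kappa$ itself must decrease. A weakly damped glass is expected to lie well below the ceiling, since frequency mismatch rather than damping then sets $\bar\tau$.

### D. Limits of modal descriptors

It remains to ask whether another combination of modal descriptors could eliminate $\bar\tau$. It cannot. *There are harmonic solids with the same atomic positions, bond lengths, frequencies, linewidths, phase quotients, participation ratios per connected network and accumulated phase, whose conductivities differ by an arbitrarily large factor.*

Start from a simple cubic network with atoms at $s\mathbf u$, where $\mathbf u\in\mathbb Z^3$. Take equal masses, a common linewidth $\gamma$, and arbitrary positive isotropic springs repeating with an even period. Let $\boldsymbol\kappa_0$ be its conductivity tensor and $\kappa_0=\frac13\mathrm{tr}\,\boldsymbol\kappa_0$. Let $C$ permute the coordinates cyclically, and let $L\ge2$ be even. We embed this network in two ways, keeping its springs.

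- **Solid I.** Place atom $\mathbf u$ at $sH\mathbf u$, with $H=1+LC$. Since $\det H=1+L^3$, that many translated copies of the network fill $s\mathbb Z^3$.
- **Solid II.** Place atom $\mathbf u$ at $s[\mathbf u+LC(\mathbf u\bmod2)]$. This map preserves the parity of each coordinate, so it is a bijection onto $s\mathbb Z^3$.

Both solids occupy the same sites, and every bond has length $a=s\sqrt{1+L^2}$. Every connected network has the original real-space dynamical matrix. All the listed descriptors therefore agree.

In Solid I, all bond vectors are transformed by $H$. Since $|H\mathbf v|\ge(L-1)|\mathbf v|$ and $\boldsymbol\kappa_0$ is positive semidefinite,

$$
\kappa_{\rm I}=\tfrac13\mathrm{tr}\left(H\boldsymbol\kappa_0H^T\right)\ge(L-1)^2\kappa_0 .
$$

Solid II differs from the original network by a shift with $\phi_{\max}=\sqrt3\,sL$. Equation (17) gives

$$
\sqrt{\kappa_{\rm II}}\le\sqrt{\kappa_0}+\sqrt R\le\frac{\sqrt{\kappa_{\rm I}}}{L-1}+\sqrt R . \tag{23}
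$$

As $\gamma\to0$, $R$ vanishes, while the acoustic branches keep $\kappa_{\rm I}$ away from zero. Hence $\liminf\kappa_{\rm I}/\kappa_{\rm II}\ge(L-1)^2$, which proves the claim. If the springs lie between fixed positive limits, $R$ is bounded uniformly in the period. Equation (23) then also holds when the disordered cell is made infinitely large before $\gamma\to0$.

The same construction settles the lower bound in Eq. (15). Let $L\to\infty$ at fixed $a$ and $\gamma$. Then $\Pi/\rho$ is unchanged, $\kappa_0/\rho\propto s^2\to0$, and $\phi_{\max}\le\sqrt3\,a$. In this limit $\kappa_{\rm II}/\rho$ is at most a constant times $\gamma$. Both powers of $\gamma$ in Eq. (15) are therefore attained.

These solids are counterexamples, not models of silicates. They exclude a universal formula for $\kappa$ in terms of the listed descriptors, while leaving room for correlations within one glass family.

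## IV. CONCLUSIONS

We have turned the reported correlation between modal phase and thermal conductivity into an exact relation. The weighted phase, accumulated over frequency, plays the role in a glass that density of states times squared group velocity plays in a simple crystal. It bounds the QHGK conductivity from both sides with optimal powers of the linewidth. The remaining factor is a mean lifetime of mode pairs, which phase quotients, participation ratios and linewidths do not determine.

For silicates built from regular tetrahedra, each non-bridging oxygen removes one third of the phase budget of a fully connected tetrahedron, and sodium bonds restore little of it. The resulting composition factor closely follows the published decrease in conductivity. Since $\Pi(\omega)$ requires only harmonic eigenvectors and force constants, existing simulations can use Eq. (11) to separate a change in $\kappa$ into its phase and lifetime parts.

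## DATA AVAILABILITY

No simulation or experimental data were generated.

## REFERENCES

1. C. Kittel, Phys. Rev. **75**, 972 (1949).
2. P. B. Allen and J. L. Feldman, Phys. Rev. Lett. **62**, 645 (1989).
3. M. Simoncelli, N. Marzari, and F. Mauri, Nat. Phys. **15**, 809 (2019).
4. L. Isaeva, G. Barbalinardo, D. Donadio, and S. Baroni, Nat. Commun. **10**, 3853 (2019).
5. P. Rasmussen and S. S. Sørensen, "Thermal conductivity in modified oxide glasses is governed by modal phase changes," arXiv:2408.00813 (2024).
6. R. J. Bell and D. C. Hibbins-Butler, J. Phys. C **8**, 787 (1975).
7. H. R. Seyf, W. Lv, A. Rohskopf, and A. Henry, Sci. Rep. **8**, 2627 (2018).
8. P. Rasmussen and S. S. Sørensen, arXiv:2609.39541 (2026).
9. K. Iwanowski, G. Csányi, and M. Simoncelli, arXiv:2412.12753 (2024).
10. D. A. Drabold and C. Ugwumadu, arXiv:2611.06958 (2026).
11. R. Kubo, J. Phys. Soc. Jpn. **12**, 570 (1957).
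12. P. F. Maldague, Phys. Rev. B **16**, 2437 (1977).
13. B. S. Shastry, Phys. Rev. B **73**, 085117 (2006).
14. M. N. Y. Lhachemi and J. Cano, arXiv:2603.10121 (2026).
15. C. Bernardin, J. Stat. Phys. **133**, 417 (2008).
16. A. Dhar, K. Venkateshan, and J. L. Lebowitz, Phys. Rev. E **83**, 021108 (2011).
17. M. Simoncelli, F. Mauri, and N. Marzari, npj Comput. Mater. **9**, 106 (2023).
18. A. Marcolongo, P. Umari, and S. Baroni, Nat. Phys. **12**, 80 (2016).
19. A. Paramekanti, N. Trivedi, and M. Randeria, Phys. Rev. B **57**, 11639 (1998).
20. C. A. Coulson, Proc. R. Soc. London A **169**, 413 (1939).
21. B. J. McClelland, J. Chem. Phys. **54**, 640 (1971).
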